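\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\title{\bf Sharp thresholds between blocking and propagation for bistable fronts in widening domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamel and Zhang proved that a bistable front passing from a cylinder into a cone is either blocked or invades the whole domain. We show that this dichotomy holds in every widening domain of revolution, with no assumption on the regularity or the growth of the wall, and that it is sharp: for a wall of given shape, a single critical radius separates the two behaviors. For a funnel of radius $R$ and angle $\alpha$, in any dimension $N\ge2$, blocking occurs if $R/\sin\alpha$ is small and invasion occurs if it is large. In smooth funnels, invading solutions converge uniformly to an expanding front with a limiting shift in each direction. We finally address the conjecture of Hamel and Zhang on critical radii and angles. Its conclusion holds, with a continuous increasing critical curve, when the junction is a corner or a fixed convex arc. It fails for general continuous families of smooth funnels, which is the setting in which it was stated.
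\end{abstract}

\section{Introduction and main results}

We are interested in the entire solutions $0\le u\le1$ of the Neumann problem
\begin{equation}\label{eq}
\begin{cases}
u_t=\Delta u+f(u), & t\in\R,\ x\in\Omega,\\
\nu\cdot\nabla u=0, & t\in\R,\ x\in\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is a channel that widens from left to right and $\nu$ is its outward unit normal. The function $f\in C^{1,1}([0,1])$ is bistable with positive mass: for some $\theta\in(0,1)$,
\begin{equation}\label{f}
\begin{gathered}
f(0)=f(1)=0,\qquad f<0\text{ in }(0,\theta),\qquad f>0\text{ in }(\theta,1),\\
f'(0)<0,\qquad f'(1)<0,\qquad f'(\theta)>0,\qquad \int_0^1f>0 .
\end{gathered}
\end{equation}
It is continued by its tangent lines outside $[0,1]$. By \cite{FM}, there is a unique pair $(c,\phi)$ with
\[
\phi''+c\phi'+f(\phi)=0\ \text{ in }\R,\qquad \phi(-\infty)=1,\quad\phi(0)=\theta,\quad\phi(+\infty)=0 .
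\]
One has $c>0$ and $\phi'<0$, and $\phi'$ decays exponentially at $\pm\infty$. The question is whether the planar front $\phi(x_1-ct)$, arriving from the left, gets through the widening.

\subsection{Notations}

We write $x=(x_1,x')$ and $r=|x'|$, and we identify axisymmetric functions with functions of $(x_1,r)$. A \emph{profile} is a nondecreasing left-continuous function $h:\R\to(0,+\infty)$ which equals a constant $R$ in $(-\infty,0]$. It defines the domain
\[
\Omega=\Omega_h=\{x\in\R^N:\ |x'|<h(x_1)\}.
\]
A profile may have jumps, and it may be bounded or grow arbitrarily fast. Problem~\eqref{eq} is understood in the weak sense recalled in Section~\ref{s2}.

A \emph{funnel} with parameters $(R,\alpha)\in(0,+\infty)\times(0,\pi/2)$ is a Lipschitz profile such that
\begin{equation}\label{funnel}
h=R\text{ in }(-\infty,0],\qquad 0\le h'\le\tan\alpha,\qquad h(x_1)=x_1\tan\alpha\ \text{ for }x_1\ge L\cos\alpha,
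\end{equation}
for some $L>R$. It is \emph{smooth} if $h$ is of class $C^{2,\beta}$ for some $\beta\in(0,1)$. The smooth funnels are the domains studied in \cite{HZ}.

We consider the solutions with past condition
\begin{equation}\label{past}
u(t,x)-\phi(x_1-ct)\to0\quad\text{as }t\to-\infty,\text{ uniformly in }\ol\Omega,
\end{equation}
and we set $u_\infty=\lim_{t\to+\infty}u(t,\cdot)$. The propagation is \emph{complete} if $u_\infty\equiv1$. We say that $u$ is \emph{blocked}, or that $h$ \emph{blocks}, if $u_\infty(x)\to0$ as $x_1\to+\infty$. Limits as $x_1\to\pm\infty$ are always uniform in $x'$.

Lastly, we fix a radius $R_0=R_0(f,N)>0$ and a radially nonincreasing function $\psi\in C^2(\ol{B_{R_0}})$ such that
\begin{equation}\label{psi}
\Delta\psi+f(\psi)=0\text{ in }B_{R_0},\qquad \psi=0\text{ on }\partial B_{R_0},\qquad \theta<\psi(0)<1,
\end{equation}
see \cite[Lemma~3.1]{HZ}. Statement numbers in \cite{HZ} refer to the arXiv version.

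\subsection{Background}

Blocking by an abrupt widening was proved by Chapuisat and Grenier \cite{CG}. Berestycki, Bouhours and Chapuisat \cite{BBC}, building on \cite{BHM1}, gave sufficient conditions for blocking and for propagation in general channels. They asked whether the two regimes are separated by a sharp threshold along a monotone one-parameter family of domains.

For smooth funnels, Hamel and Zhang proved that $u$ is either blocked or propagates completely \cite[Theorem~1.3]{HZ}. In the second case its level sets stay at bounded distance from the spheres of radius
\[
\gamma(t)=ct-\frac{N-1}{c}\ln t
\]
\cite[Theorem~1.6]{HZ}. The propagation is complete if $R\ge R_0$. Blocking holds if $N\ge3$, $\alpha\ge\alpha_*>0$, $L\le L_*$ and $R$ is small in terms of $\alpha_*$ and $L_*$ \cite[Theorems~1.8 and~1.9]{HZ}. They conjectured \cite[Conjecture~1.12]{HZ} that every family $(h_{R,\alpha})$ of smooth funnels depending continuously on $(R,\alpha)$ in $C^{2,\beta}_{loc}(\R)$ has the following two properties.
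\begin{itemize}
\item[(C1)] For each $R$ there is $\alpha_R\in(0,\pi/2]$ such that $h_{R,\alpha}$ blocks if and only if $\alpha\ge\alpha_R$.
\item[(C2)] For each $\alpha$ there is $\rho_\alpha\in[0,+\infty)$ such that $h_{R,\alpha}$ blocks if and only if $R\le\rho_\alpha$.
\end{itemize}

The dichotomy in \cite{HZ} rests on a Liouville theorem for stable axisymmetric solutions in $\R^N$. Liu, Wang, Wei and Wu \cite{LWWW} later removed the symmetry assumption from that theorem, and Berestycki, Hamel and Matano \cite{BHM2} deduced a dichotomy for perforated walls of finite thickness. A time-periodic version of \cite{HZ}, due to Li, Zhang and Zhang, is reported in \cite{YSW}. As for thresholds, Etheridge, Gooding and Letter \cite{EGL} obtained explicit geometric conditions for blocking and for invasion in a sharp-interface limit with a nearly balanced cubic nonlinearity, where the ratio of the radius to the sine of the opening angle already appears. Caputo, Cruz-Pacheco, Gatlik and Sarels \cite{CCGS} studied the width--angle diagram of a planar channel joined to a sector by numerical simulations and a reduced model. We do not know of an earlier proof of a sharp threshold in $R$ or in $\alpha$ for a fixed $f$.

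\subsection{General properties for any given profile}

Existence and uniqueness are known in smooth domains \cite{BBC,BHM1,HZ}. The new point in our first statement is the monotonicity in space, on which the rest of the paper depends.

\begin{proposition}\label{P}
For every profile $h$, problem \eqref{eq}, \eqref{past} has a unique solution $u$. It satisfies $0<u\le\phi(x_1-ct)$, it is axisymmetric and increasing in $t$, and it is nonincreasing in $x_1$ and in $r$.
\end{proposition}

The main result is the following sharp dichotomy.

\begin{theorem}\label{T1}
Let $g:\R\to[0,+\infty)$ be any nondecreasing left-continuous function vanishing in $(-\infty,0]$. There is $\rho(g)\in[0,R_0)$ such that the solution $u$ of \eqref{eq}, \eqref{past} in $\Omega_{R+g}$ behaves as follows.
\begin{itemize}
\item[\rm(i)] If $R>\rho(g)$, then $u$ propagates completely.
\item[\rm(ii)] If $0<R\le\rho(g)$, then $u$ is blocked, and $u(t,\cdot)\to u_\infty$ uniformly as $t\to+\infty$.
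\end{itemize}
\end{theorem}

Every profile has the form $R+g$, so Theorem~\ref{T1} contains \cite[Theorem~1.3]{HZ}. It also covers paraboloids, exponential horns, staircases and the abrupt junction of two coaxial cylinders. It answers the question of \cite{BBC} for the families $(\Omega_{R+g})_{R>0}$. The threshold is new for smooth funnels as well: if $h$ is one of them and $d>0$, then $h+d$ is, up to a translation, a smooth funnel with the same angle.

When the propagation is complete, the bounded error in \cite[Theorem~1.6]{HZ} has a limit. Let $\vartheta(x)$ be the angle between $x$ and $e_1$, and let $\mathcal C=\{x\ne0:\vartheta(x)\le\alpha\}$.

\begin{theorem}\label{T2}
Let $h$ be a smooth funnel in which $u$ propagates completely. There is a nondecreasing Lipschitz function $S:[0,\alpha]\to\R$ such that
\[
\sup_{x\in\mathcal C}\Big|u(t,x)-\phi\Big(|x|-ct+\frac{N-1}{c}\ln t-S(\vartheta(x))\Big)\Big|\to0\quad\text{as }t\to+\infty,
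\]
while $u(t,\cdot)\to1$ uniformly in $\ol\Omega\setminus\mathcal C$.
\end{theorem}

For the Cauchy problem in $\R^N$, convergence with a direction-dependent shift is known, see \cite{U,Y,RR}. Here the compactness and the monotonicity of the shift come from the geometry of the funnel.

\subsection{Complete propagation and blocking in terms of $R/\sin\alpha$}

The next result locates the transition, up to a constant factor, for all funnels at once.

\begin{theorem}\label{T3}
There is $R_1=R_1(f,N)>0$ such that, in every funnel with parameters $(R,\alpha)$, the solution is blocked if $R\le R_1\sin\alpha$ and propagates completely if $R\ge R_0\sin\alpha$.
\end{theorem}

This improves \cite[Theorems~1.8 and~1.9]{HZ}. The dimension $N=2$ is included, $L$ plays no role, and the dependence on $\alpha$ has the optimal order.

\subsection{The set of parameters $(R,\alpha)$ with blocking}

Fix a nondecreasing function $\xi:(0,+\infty)\to[0,+\infty)$ with $\xi(0^+)=0$, and set
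\begin{equation}\label{family}
h_{R,\alpha}(x_1)=R+\int_0^{\tan\alpha}\big(x_1-\xi(p)\big)^+dp .
\end{equation}
The wall follows a fixed convex arc until its slope reaches $\tan\alpha$, and then goes straight. The choice $\xi(p)=\eps p/\sqrt{1+p^2}$ gives a circular junction of radius $\eps$. The choice $\xi\equiv0$ gives $h_{R,\alpha}=R+x_1^+\tan\alpha$, a cylinder joined directly to a cone, which is the model funnel determined by $R$ and $\alpha$ alone.

\begin{theorem}\label{T4}
For every family \eqref{family}, there is a continuous and strictly increasing function $\rho:(0,\pi/2)\to(0,R_0)$ such that $u$ is blocked if $R\le\rho(\alpha)$ and propagates completely if $R>\rho(\alpha)$. One has $\rho(\alpha)<R_0\sin\alpha$ for all $\alpha$, and $\rho(\alpha)\ge R_1\sin\alpha$ for all small $\alpha$ (for all $\alpha$ if $\xi\equiv0$). In particular, {\rm(C1)} and {\rm(C2)} hold.
\end{theorem}

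Some condition linking the junctions for different parameters is necessary, and continuity is not enough.

\begin{theorem}\label{T5}
For every $N\ge2$ and every $f$ satisfying \eqref{f}, there are two $C^\infty$ funnels with the same parameters $(R,\alpha)$, one of which blocks while the other does not. Moreover, there is a family $(h_{R,\alpha})$ of $C^\infty$ funnels, continuous in $C^k_{loc}(\R)$ for every $k$, for which both {\rm(C1)} and {\rm(C2)} fail.
\end{theorem}

Thus \cite[Conjecture~1.12]{HZ} is false as stated, while the picture it predicts is correct for the families \eqref{family}. We stress that the walls \eqref{family} are in general not $C^2$: the circular junction is $C^{1,1}$, and the model funnel is only Lipschitz. We do not decide whether (C1) and (C2) hold for the families obtained by rescaling one smooth funnel.

\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{s2} contains the proof of Proposition~\ref{P} and further sign conditions on $\nabla u$. Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are proved in Sections~\ref{s3}, \ref{s4} and~\ref{s5}, and Theorems~\ref{T4} and~\ref{T5} in Sections~\ref{s6} and~\ref{s7}. The main difficulty is that an inclusion between domains does not order the solutions of Neumann problems. The sign conditions allow us instead to transplant a steady state from one domain to another. We remove a tube around the axis to decrease $R$, and we reflect across the wall to increase $\alpha$.

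\section{Existence, uniqueness and monotonicity: proof of Proposition~\ref{P}}\label{s2}

\subsection{Weak solutions and a comparison lemma}

Let $I$ be an open interval. A supersolution of \eqref{eq} in $I\times\Omega$ is a continuous function $v:I\times\ol\Omega\to[0,1]$, with $\nabla v\in L^2_{loc}(I\times\ol\Omega)$, such that
\[
\int_I\int_\Omega\big(-v\varphi_t+\nabla v\cdot\nabla\varphi-f(v)\varphi\big)\ge0\quad\text{for all }0\le\varphi\in C_c^\infty(I\times\R^N).
\]
Subsolutions, solutions and linear differential inequalities are defined in the same way, so that they include the boundary condition.

In the $(x_1,r)$-plane, the wall is a $1$-Lipschitz graph over the diagonal, and it lies in $\{r\ge R\}$. Hence $\Omega_h$ is a uniformly Lipschitz domain, with constants depending only on $N$ and on a lower bound for $R$. We use the following standard facts.

\begin{itemize}
\item[(F1)] If $v$ is a subsolution and $w$ a supersolution, then $z=(v-w)^+$ satisfies $z_t-\Delta z\le(f(v)-f(w))\mathbf 1_{\{v>w\}}$. A bounded function $z\ge0$ with $z_t-\Delta z\le\kappa z$, $\kappa\in\R$, satisfies $\|z(t)\|_\infty\le e^{\kappa(t-s)}\|z(s)\|_\infty$ for $t\ge s$. In particular, the comparison principle holds.
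\item[(F2)] Solutions are classical in $\Omega$ and up to the smooth parts of $\partial\Omega$. The H\"older estimates, the weak Harnack inequality and the strong maximum principle hold up to $\partial\Omega$.
\item[(F3)] Let $h_n$ be nondecreasing functions with a common positive lower bound, and let $h_n\to h$. By this we mean convergence at the continuity points of $h$, and $h\equiv+\infty$ is allowed. Let $v_n$ be solutions in $(T_n,+\infty)\times\Omega_{h_n}$ with $T_n\to-\infty$. Along a subsequence, $v_n$ converges in $C^{1,2}_{loc}(\R\times\Omega_h)$ to an entire solution $v$ in $\Omega_h$, and $v_n(t,x_n)\to v(t,x)$ whenever $\ol{\Omega_{h_n}}\ni x_n\to x$.
\end{itemize}

Here (F1) is Kato's inequality together with an energy estimate with weight $e^{-|x|}$. For (F2), one flattens the boundary by a bi-Lipschitz map, reflects evenly and applies the interior theory \cite[Chapter~VI]{Li}. The compactness in (F3) follows from (F2). The weak formulation passes to the limit because $\mathbf 1_{\Omega_{h_n}}\to\mathbf 1_{\Omega_h}$ a.e.\ and because, by Caccioppoli's inequality, $\nabla v_n$ is bounded in $L^2$ on bounded sets.

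From now on, we fix $\Lambda>\max|f'|$, and $\delta\in(0,1/4)$ and $a>0$ such that
\begin{equation}\label{delta}
f'\le-a\quad\text{in }(-\infty,2\delta]\cup[1-2\delta,+\infty).
\end{equation}
The next lemma is a form of the usual sliding in time, compare \cite{BHM2}.

\begin{lemma}\label{comp}
{\rm(i)} Let $v$ be a subsolution and $w$ a supersolution in $(-\infty,T)\times\Omega$. Assume that, at each point where $v>w$, either $v\le2\delta$ or $w\ge1-2\delta$. Then $v\le w$.

{\rm(ii)} Let $u$ solve \eqref{eq}, \eqref{past}, and let $w$ be an entire supersolution such that $\liminf_{t\to-\infty}\inf_\Omega\,(w-\phi(x_1-ct))\ge0$. Then $u\le w$. This applies to every stationary supersolution which tends to $1$ as $x_1\to-\infty$.
\end{lemma}

\begin{proof}
(i) By \eqref{delta}, $z=(v-w)^+$ satisfies $z_t-\Delta z\le-az$. Hence $\|z(t)\|_\infty\le e^{-a(t-s)}$ for all $s<t$, and $z=0$.

(ii) Fix $s>0$ and write $\phi$ for $\phi(x_1-ct)$. For all sufficiently negative $t$, one has $u(t,\cdot)\le\phi+\delta$ and $w(t+s,\cdot)\ge\phi-\delta$. Since $\phi'<0$, one also has $u(t,\cdot)\le w(t+s,\cdot)$ on the set $\{\delta\le\phi\le1-\delta\}$. By (i), $u(t,\cdot)\le w(t+s,\cdot)$ in $\Omega$ for these $t$, and then for all $t$ by (F1). Let $s\to0$.
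\end{proof}

\subsection{Proof of Proposition~\ref{P}}

\emph{Step 1: uniqueness and construction.} Uniqueness follows from Lemma~\ref{comp}(ii). Since $\nu_1\le0$, the planar front is a supersolution. We also use the subsolution of \cite{BHM1}, \cite[Section~2]{HZ}, translated in space and time. It is a function $w^-(t,x_1)$, defined for $t\le T'$ and depending only on $f$, which is a subsolution of the one-dimensional equation and vanishes for $x_1\ge-1$. It satisfies \eqref{past}, $0\le w^-\le\phi(x_1-ct)$ and $w^-(t,-\infty)=1$. It is therefore a subsolution in every $\Omega_h$.

Let $\kappa_n\ge0$ be a mollifier supported in $[0,1/n]$. Put $h_n=\kappa_n*h$ if $h$ is Lipschitz, and $h_n=\kappa_n*\min(h,R+n)$ otherwise. These are smooth profiles with bounded derivatives, and $h_n\to h$. Let $\chi_0$ be smooth and nonincreasing, equal to $1$ in $(-\infty,-1]$ and to $0$ in $[-1/2,+\infty)$. Let $v_n$ be the classical solution in $\Omega_{h_n}$ with
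\[
v_n(-n,x)=\chi_0(x_1)\,\phi(x_1+cn).
\]
It is axisymmetric, and its gradient is bounded and continuous up to $t=-n$. By comparison, $v_n\le\phi(x_1-ct)$, and $v_n\ge w^-$ for $-n\le t\le T'$. By (F3), a subsequence converges to a solution $u$ of \eqref{eq}, \eqref{past}.

Lemma~\ref{comp}(ii), with $w=u(\cdot+s,\cdot)$ and $s>0$, and the strong maximum principle show that $u$ is positive and increasing in $t$. Hence $u_\infty$ is a steady state, and
\begin{equation}\label{left}
u_\infty(x)\ge u(t,x)\ge w^-(T',x_1)\quad\text{for }t\ge T'.
\end{equation}
The right-hand side does not depend on $h$ and tends to $1$ as $x_1\to-\infty$.

\medskip
\emph{Step 2: monotonicity in space.} The argument is an analytic counterpart of the order-preserving couplings of reflected Brownian motions used for the hot spots problem \cite{BB,AB}. Write $x\preceq y$ if $x_1\le y_1$ and $|x'|\le|y'|$. It suffices to show that $v=v_n$ satisfies $v(t,y)\le v(t,x)$ whenever $x\preceq y$.

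Let $\zeta(x)=\sqrt{1+x_1^2}+A|x'|^2$, with $2AR>\sup h_n'$. Then $\nu\cdot\nabla\zeta>0$ on $\partial\Omega_{h_n}$, and $\Delta\zeta\le C$ for some $C>0$. If the claim fails, then for some $T$ and $\eps>0$ the function
\[
\Phi(t,x,y)=e^{-\Lambda t}\big(v(t,y)-v(t,x)\big)-\eps\big(\zeta(x)+\zeta(y)+2C(t+n)\big)
\]
has a positive maximum over $t\in[-n,T]$ and $x\preceq y$ in $\ol{\Omega_{h_n}}$. At a maximum point, $v(t,y)>v(t,x)$. Hence $t>-n$ and $(x_1,|x'|)\ne(y_1,|y'|)$.

If $x$ or $y$ lies on the boundary, a small displacement of that point along the inner normal increases $\Phi$. Such a displacement does not decrease the first coordinate, and it decreases the distance to the axis. If $x$ is on the boundary, then $x_1<y_1$, since $x_1=y_1$ would force $|x'|=|y'|$. The displacement of $x$ then preserves $x\preceq y$, which is impossible. So $x$ is interior. If $y$ is on the boundary, then $|y'|=h_n(y_1)\ge h_n(x_1)>|x'|$, and the displacement of $y$ preserves $x\preceq y$. So $y$ is interior as well.

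By axisymmetry, we may assume that either $|x'|<|y'|$ or $x'=y'$. In both cases $x+z\preceq y+z$ for all small $z\in\R^N$. Taking the Laplacian in $z$ gives
\[
e^{-\Lambda t}\big(\Delta v(t,y)-\Delta v(t,x)\big)\le2C\eps .
\]
Together with $\Phi_t\ge0$, this yields $f(v(t,y))-f(v(t,x))\ge\Lambda(v(t,y)-v(t,x))$, which contradicts the choice of $\Lambda$. \qed

\subsection{Monotonicity along rigid motions of the meridian plane}

Derivatives along rotations are a familiar tool for Neumann eigenfunctions, see for instance \cite{JM}. In our setting they have a sign.

\begin{lemma}\label{killing}
Let $h$ be a Lipschitz profile, and let $p\ge0$ and $q,b\in\R$ satisfy
\begin{equation}\label{kcond}
p-bh(x_1)+(q+bx_1)h'(x_1)\ge0\quad\text{for a.e. }x_1 .
\end{equation}
Then $(p-br)u_{x_1}+(q+bx_1)u_r\le0$ in $\R\times\Omega$, and the same holds for $u_\infty$. If $p>0$ and $h$ blocks, the inequality for $u_\infty$ is strict in $\Omega\cap\{r>0\}$.
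\end{lemma}

\begin{proof}
Convolving \eqref{kcond} with $\kappa_n$, we see that $h_n$ satisfies \eqref{kcond} with $q$ replaced by $q_n=q+|b|/n$. Consider
\begin{align*}
z_n&=(p-bx_2)\,\partial_{x_1}v_n+(q_n+bx_1)\,\partial_{x_2}v_n\\
&=\Big(1-\frac{x_2}{r}\Big)p\,\partial_{x_1}v_n+\frac{x_2}{r}\Big[(p-br)\,\partial_{x_1}v_n+(q_n+bx_1)\,\partial_rv_n\Big].
\end{align*}
This is the derivative of $v_n$ along a rigid motion of $\R^N$, so $\partial_tz_n=\Delta z_n+f'(v_n)z_n$. It grows at most linearly in $x$. Let us check that $z_n\le0$ on the parabolic boundary of $(-n,+\infty)\times(\Omega_{h_n}\cap\{x_2>0\})$.

On $\{x_2=0\}$, one has $z_n=p\,\partial_{x_1}v_n\le0$. On the wall, $\partial_rv_n=h_n'\,\partial_{x_1}v_n$, so the bracket is nonpositive by \eqref{kcond}, and $z_n\le0$. At $t=-n$, one has $z_n=(p-bx_2)\partial_{x_1}v_n$, which vanishes unless $x_1<0$. There $0\le x_2\le R$, and $p-bx_2\ge0$ because $p\ge0$ and $p-bR\ge0$.

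The maximum principle gives $z_n\le0$ for $x_2\ge0$. We let $n\to+\infty$, then $t\to+\infty$, and we evaluate at the points where $x_2=r$. This proves the inequalities. The limit function $z$ associated with $u_\infty$ is either negative or identically zero in $\Omega\cap\{x_2>0\}$. On the axis, $z=p\,\partial_{x_1}u_\infty$, which is not identically zero if $p>0$ and $h$ blocks.
\end{proof}

We record one special case. Assume that $0\le h'\le\tan\alpha$ and $h(x_1)\ge(x_1-s)\tan\alpha$ in $\R$, for some $s\in\R$. Then $h-(x_1-s)h'\ge0$, and Lemma~\ref{killing} with $(p,q,b)=(0,s,-1)$ gives
\begin{equation}\label{angle}
u_\vartheta=(x_1-s)u_r-ru_{x_1}\ge0,
\end{equation}
where $\vartheta$ is the angle between $x-se_1$ and $e_1$. The same holds for $u_\infty$. Every funnel satisfies these assumptions with $s=0$.

\section{Sharp dichotomy between complete propagation and blocking: proof of Theorem~\ref{T1}}\label{s3}

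\subsection{Auxiliary Liouville type results}

A \emph{monotone stable state} is an axisymmetric steady state $U$ of \eqref{eq}, nonincreasing in $x_1$ and in $r$, such that
\[
\int_\Omega|\nabla\varphi|^2-f'(U)\varphi^2\ge0\quad\text{for all }\varphi\in C_c^\infty(\R^N).
\]
This notion is preserved by the limits in (F3).

The function $u_\infty$ is such a state, by the argument of \cite[Lemma~3.6]{HZ}. Indeed, $u(t,\cdot)$ is a stationary subsolution for a.e.\ $t$, since $u$ increases in time. The function $z=u_\infty-u(t,\cdot)$ is positive in $\ol\Omega$, and
\[
\int_\Omega|\nabla\varphi|^2\ge\int_\Omega\nabla z\cdot\nabla\frac{\varphi^2}{z}\ge\int_\Omega\frac{f(u_\infty)-f(u(t,\cdot))}{z}\,\varphi^2 .
\]
It remains to let $t\to+\infty$.

\begin{lemma}\label{liouville}
Let $B'$ be either $\R^{N-1}$ or a ball of $\R^{N-1}$ centered at $0$. A monotone stable state $W$ in $\R\times B'$ is identically $0$ or identically $1$.
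\end{lemma}

\begin{proof}
In $\R^N$, every stable axisymmetric solution with values in $[0,1]$ is $0$ or $1$, by \cite[Proposition~1.5]{HZ}. Let now $B'$ be a ball. The limits $W_\pm(x')=W(\pm\infty,x')$ solve the Neumann problem in $B'$. They are stable in $\R\times B'$, hence in $B'$, as one sees with test functions $\varphi_1(x_1/k)\varphi_2(x')$ and $k\to+\infty$. Stable solutions of the Neumann problem in a smooth bounded convex domain are constant \cite{CH,M}. Since $f'(\theta)>0$, we get $W_\pm\in\{0,1\}$. With $F'=f$, the quantity
\[
\int_{B'}\Big(\frac12W_{x_1}^2-\frac12|\nabla_{x'}W|^2+F(W)\Big)dx'
\]
does not depend on $x_1$. As $F(0)\ne F(1)$, we have $W_-=W_+$, and $W$ is constant by monotonicity.
\end{proof}

\begin{lemma}\label{closed}
{\rm(i)} A monotone stable state $U$ in $\Omega_h$ either equals $1$ or tends to $0$ as $x_1\to+\infty$.

{\rm(ii)} Let $h_n$ be blocking profiles converging to a profile $h$. Assume that $h$ is unbounded or that $h_n-h\to0$ uniformly. Then $h$ blocks. Moreover, the large time limits $U_n$ associated with $h_n$ converge along a subsequence to a monotone stable state $U$ in $\Omega_h$, which tends to $1$ as $x_1\to-\infty$ and to $0$ as $x_1\to+\infty$.
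\end{lemma}

\begin{proof}
(i) As $s\to+\infty$, $h(s+\cdot)$ converges to the constant $h(+\infty)\in(0,+\infty]$. By (F3) and Lemma~\ref{liouville}, the nonincreasing function $s\mapsto U(se_1)$ tends to $0$ or to $1$. In the first case, we conclude from $0\le U(x)\le U(x_1e_1)$. In the second case $U=1$ on the axis, and $U\equiv1$ by the strong maximum principle.

(ii) Choose $s_n$ with $U_n(s_ne_1)=1/2$. By \eqref{left}, $(s_n)$ is bounded below. If $s_n\to+\infty$ along a subsequence, then $h_n(s_n+\cdot)$ converges to the constant $h(+\infty)$, and a limit of $U_n(\cdot+s_ne_1)$ contradicts Lemma~\ref{liouville}. So $(s_n)$ is bounded, and a subsequence of $(U_n)$ converges to a monotone stable state $U\not\equiv1$. Its limits are given by \eqref{left} and (i). By Lemma~\ref{comp}(ii), $u\le U$, so $h$ blocks.
\end{proof}

If $U$ is a monotone stable state with limits $1$ and $0$ as $x_1\to-\infty$ and $x_1\to+\infty$, then
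\begin{equation}\label{Ur}
U_r<0\ \text{ in }\Omega\cap\{r>0\},\qquad U_{rr}<0\ \text{ on the axis}.
\end{equation}
Indeed, $U_{x_2}$ is a nonpositive solution of the linearized equation in $\Omega\cap\{x_2>0\}$, and it vanishes on $\{x_2=0\}$. If it were identically zero, $U$ would be a solution of $U''+f(U)=0$ in $\R$ connecting $1$ to $0$, contrary to $\int_0^1f>0$. So \eqref{Ur} follows from the strong maximum principle and Hopf's lemma.

\subsection{Moving the wall towards the axis}

A \emph{barrier} for $h$ is a stationary supersolution in $\Omega_h$ which tends to $1$ as $x_1\to-\infty$ and to $0$ as $x_1\to+\infty$. It is \emph{strict} if it is not a solution. By Lemma~\ref{comp}(ii), a profile which has a barrier blocks.

\begin{lemma}\label{shift}
Assume that $h$ blocks, and let $U=u_\infty$ and $0<d<R$. Then $V(x_1,r)=U(x_1,r+d)$ is a strict barrier for $h-d$. More precisely, for axisymmetric test functions $\varphi$, the quantity $\mu(\varphi)=\int_{\Omega_{h-d}}(\nabla V\cdot\nabla\varphi-f(V)\varphi)$ is given by
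\begin{equation}\label{defect}
\mu(\varphi)=
\begin{cases}
\displaystyle 2\int_\R|U_r(x_1,d)|\,\varphi(x_1,0)\,dx_1&\text{if }N=2,\\[3mm]
\displaystyle (N-2)\,d\int_{\Omega_{h-d}}\frac{|U_r(x_1,r+d)|}{r(r+d)}\,\varphi\,dx&\text{if }N\ge3 .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $N\ge3$. Put $\omega(r)=(1-d/r)^{N-2}$ for $r>d$ and $\omega(r)=0$ for $r\le d$. We test the equation of $U$ with the Lipschitz function $\omega(r)\tilde\varphi$, where $\tilde\varphi(x_1,r)=\varphi(x_1,r-d)$. This gives
\[
\iint\big(\nabla U\cdot\nabla\tilde\varphi-f(U)\tilde\varphi\big)(r-d)^{N-2}\,dr\,dx_1=-\iint U_r\,\tilde\varphi\,\omega'(r)\,r^{N-2}\,dr\,dx_1,
\]
where both integrals are over $\{d<r<h(x_1)\}$. Since $\omega'(r)r^{N-2}=(N-2)\,d\,(r-d)^{N-3}/r$ and $U_r\le0$, this is \eqref{defect}. For $N=2$, take $\omega(r)=\min(1,(r-d)^+/\eps)$ and let $\eps\to0$.

Averaging a test function over the orthogonal transformations of $x'$ does not change $\mu(\varphi)$. Hence $V$ is a supersolution. By \eqref{Ur}, it is not a solution.
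\end{proof}

The next lemma uses the sliding of $\psi$, as in \cite{BBC,HZ}, but the ball is allowed to be wider than the cylinder.

\begin{lemma}\label{slide}
The profile $h$ does not block if $R\ge R_0$. Neither does it block if it is Lipschitz, with $h'\le\tan\alpha$ and $R\ge R_0\sin\alpha$ for some $\alpha\in(0,\pi/2)$.
\end{lemma}

\begin{proof}
Extend $\psi$ by $0$ and put $\psi_s=\psi(\cdot-se_1)$. If $R\ge R_0$, the ball $B_{R_0}(se_1)$ does not meet the wall. In the second case, a point of the wall lying in this ball satisfies $|x_1-s|\le R_0\cos\alpha$, whence
\[
h(x_1)-(x_1-s)h'(x_1)\ge R-R_0\sin\alpha\ge0 .
\]
This means that $\nu\cdot(x-se_1)\ge0$, so $\nu\cdot\nabla\psi_s\le0$. In both cases $\psi_s$ is a subsolution for every $s$.

By \eqref{left}, $u_\infty>\psi_s$ in $\ol\Omega$ when $s$ is very negative. At a first contact, the strong maximum principle would give $u_\infty\equiv\psi_s$, which is absurd. Hence $u_\infty(se_1)>\psi(0)>0$ for all $s$.
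\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

By Lemma~\ref{closed}(i), for each $R>0$ the solution is either blocked or propagates completely. Let $E$ be the set of $R>0$ such that $R+g$ blocks. By Lemma~\ref{shift}, $R\in E$ implies $(0,R]\subset E$. The set $E$ is closed in $(0,+\infty)$ by Lemma~\ref{closed}(ii), and it is contained in $(0,R_0)$ by Lemma~\ref{slide}. Thus $E=(0,\rho(g)]$ for some $\rho(g)\in[0,R_0)$.

In the blocked case, $u(t,\cdot)\to u_\infty$ uniformly in $\{|x_1|\le M\}$ for each $M$, by Dini's theorem. When $M$ is large and $t\ge T'$, the difference $u_\infty-u(t,\cdot)$ is small in $\{x_1\le-M\}$ by \eqref{left}, and in $\{x_1\ge M\}$ because $0<u<u_\infty$. \qed

\section{Long-time behavior in case of complete propagation: proof of Theorem~\ref{T2}}\label{s4}

We use three facts from \cite[Theorem~1.6 and Lemma~4.1]{HZ}.
\begin{itemize}
\item For large $t$, the set $\{u(t,\cdot)=\theta\}$ lies in $\mathcal C$, at bounded distance from $\{|x|=\gamma(t)\}$.
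\item If $t_n\to+\infty$ and $u(t_n,x_n)=\theta$, then $u(t_n,x_n+y)-\phi(y\cdot x_n/|x_n|)\to0$ in $C^1$ on bounded sets of points $y$ with $x_n+y\in\ol\Omega$.
\item One has $1-u(t,x)=O(t^{-2})$ as $t\to+\infty$, uniformly on $\mathcal C\cap\{|x|=ct/2\}$.
\end{itemize}
Since $x_1$ is bounded above in $\ol\Omega\setminus\mathcal C$, the convergence to $1$ in this set follows from \eqref{left} and the complete propagation.

\medskip
\emph{Step 1: compactness of the shift.} By Proposition~\ref{P}, $u$ is nonincreasing along the rays of $\mathcal C$. By the first two facts, for large $t$ each ray contains exactly one point where $u=\theta$. We write $|x|=\gamma(t)+\sigma(t,\vartheta)$ at this point. The function $\sigma$ is bounded, the radial derivative of $u$ at this point tends to $\phi'(0)<0$ uniformly in $\vartheta$, and
\begin{equation}\label{sigma}
\sup_{\mathcal C}\big|u(t,x)-\phi(|x|-\gamma(t)-\sigma(t,\vartheta))\big|\to0\quad\text{as }t\to+\infty .
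\end{equation}
By \eqref{funnel}, $p=\sup(h-x_1h')$ is finite. Inequality \eqref{angle} and Lemma~\ref{killing} with this $p$, $q=0$ and $b=1$ give
\[
0\le u_\vartheta\le-p\,u_{x_1}\le p\,\|\nabla u\|_\infty .
\]
By implicit differentiation, $0\le\sigma_\vartheta\le C$ for large $t$. Hence there are $t_n\to+\infty$ and a nondecreasing Lipschitz function $S$ such that $\sigma(t_n,\cdot)\to S$ uniformly.

\medskip
\emph{Step 2: convergence.} We use sub- and supersolutions of the type introduced in \cite{FM}. By \eqref{delta} and $\phi'<0$, there is $K>0$ such that
\begin{equation}\label{K}
\pm\big(f(\phi)-f(\phi\pm\eta)\big)+K\eta|\phi'|\ge a\eta\quad\text{in }\R,\text{ for all }\eta\in(0,\delta].
\end{equation}
Fix $\eps\in(0,\delta/2)$. By \eqref{sigma}, there is a smooth function $S_\eps$, constant near $0$ and near $\alpha$, such that $|S_\eps-S|\le\eps$ and, for all large $n$,
\[
\big|u(t_n,x)-\phi(|x|-\gamma(t_n)-S_\eps(\vartheta))\big|\le\eps\quad\text{in }\mathcal C .
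\]
For $t\ge t_n$ and $x\in\mathcal C$ with $|x|\ge ct/2$, set
\begin{gather*}
\eta(t)=\eps e^{-a(t-t_n)/2}+t^{-5/4},\qquad k(t)=K\int_{t_n}^t\eta\ \le\ K\big(2\eps/a+4t_n^{-1/4}\big),\\
z^\pm=|x|-\gamma(t)-S_\eps(\vartheta)\mp k(t),\qquad v^\pm=\phi(z^\pm)\pm\eta(t).
\end{gather*}
For large $n$, one has $\eta\le\delta$ and $\eta'\ge-a\eta/2$. Regarding $S_\eps$ as a function of $x$, we obtain from \eqref{K} that
\[
\pm\big(v^\pm_t-\Delta v^\pm-f(v^\pm)\big)\ge\frac a2\,\eta-|E^\pm|,
\]
where
\[
E^\pm=\Big(\frac{N-1}{ct}-\frac{N-1}{|x|}+\Delta S_\eps\Big)\phi'(z^\pm)-|\nabla S_\eps|^2\phi''(z^\pm).
\]
Now $|\Delta S_\eps|+|\nabla S_\eps|^2\le C_\eps t^{-2}$ and $\big|(ct)^{-1}-|x|^{-1}\big|\le Ct^{-2}(|z^\pm|+\ln t)$. Since $\phi'$ decays exponentially, $|E^\pm|\le C'_\eps t^{-2}\ln t\le a\eta/2$ if $n$ is large.

The functions $v^\pm$ satisfy the Neumann condition on the wall, and $v^-\le u\le v^+$ at time $t_n$. On $\{|x|=ct/2\}$, one has $v^+\ge1$ and $v^-\le1-t^{-5/4}\le u$ if $n$ is large. By the maximum principle, $v^-\le u\le v^+$ for all $t\ge t_n$. In $\mathcal C\cap\{|x|\le ct/2\}$, both $u$ and $\phi(|x|-\gamma(t)-S)$ tend to $1$ uniformly. Letting $t\to+\infty$ and then $n\to+\infty$, we get
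\[
\limsup_{t\to+\infty}\ \sup_{\mathcal C}\big|u-\phi(|x|-\gamma(t)-S(\vartheta))\big|\le\|\phi'\|_\infty(1+2K/a)\,\eps .
\]
Since $\eps$ is arbitrary, the theorem follows. \qed

\section{Sufficient conditions on $R/\sin\alpha$: proof of Theorem~\ref{T3}}\label{s5}

Complete propagation for $R\ge R_0\sin\alpha$ follows from Lemma~\ref{slide} and Theorem~\ref{T1}. Assume now that $u$ propagates completely in a funnel with parameters $(R,\alpha)$. We have to bound $R/\sin\alpha$ from below.

By \eqref{delta}, there is $K_1>0$ such that
\[
sf(s)\le-as^2+K_1\big((s-\delta)^+\big)^2\quad\text{for }s\in[0,1].
\]
Put $\ell=K_1^{-1/2}$, and let $t_*$ be the time at which $u(t_*,\ell e_1)=\delta$. Let $\chi(x_1)=\min(1,(1+x_1)^+)$ and $m(t)=\int_\Omega\chi^2u^2$. Since $u\le\phi(x_1-ct)$, the function $m$ is bounded in $(-\infty,t_*]$, and $\chi^2u$ may be used as a test function. Denoting by $\omega_{N-1}$ the volume of the unit ball of $\R^{N-1}$, we find
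\begin{align*}
\frac12m'&=\int_\Omega\Big(-|\nabla(\chi u)|^2+(\chi')^2u^2+\chi^2uf(u)\Big)\\
&\le-am+(1+K_1)\,\omega_{N-1}R^{N-1}+\int_{\Omega\cap\{x_1>0\}}\Big(K_1\big((u-\delta)^+\big)^2-|\nabla u|^2\Big).
\end{align*}
For $t\le t_*$, Proposition~\ref{P} shows that $(u-\delta)^+=0$ in $\{x_1\ge\ell\}$. Each line parallel to $e_1$ meets $\Omega\cap\{x_1>0\}$ in a half-line unbounded to the right. Poincar\'e's inequality on these half-lines, with constant $\ell^2=1/K_1$, shows that the last integral is nonpositive. Consequently,
\[
m(t_*)\le a^{-1}(1+K_1)\,\omega_{N-1}R^{N-1}.
\]

On the other hand, \eqref{angle} and Proposition~\ref{P} give $u(t_*,x)\ge u(t_*,|x|e_1)\ge\delta$ in the sector $\mathcal C\cap B_\ell\subset\ol\Omega$. Therefore
\[
m(t_*)\ge\delta^2\,\frac{\ell^N}{N}\,(N-1)\,\omega_{N-1}\int_0^\alpha(\sin\vartheta)^{N-2}d\vartheta\ge\frac{\delta^2\ell^N\omega_{N-1}}{N}\,(\sin\alpha)^{N-1}.
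\]
Hence $R\ge2R_1\sin\alpha$, where $R_1$ is defined by $(2R_1)^{N-1}=a\delta^2\ell^N/(N(1+K_1))$. By Theorem~\ref{T1}, $u$ is thus blocked whenever $R\le R_1\sin\alpha$. \qed

\section{The critical curve: proof of Theorem~\ref{T4}}\label{s6}

\subsection{Opening the cone by reflection}

\begin{lemma}\label{bend}
Let $0<\alpha<\tilde\alpha<\pi/2$ with $\tilde\alpha\le2\alpha$. Let $h\not\equiv\tilde h$ be convex profiles such that, for some $s_0$,
\[
\tilde h=h\ \text{ in }(-\infty,s_0],\qquad h'=\tan\alpha\le\tilde h'\le\tan\tilde\alpha\ \text{ a.e. in }(s_0,+\infty).
\]
If $h$ blocks, then $\tilde h$ has a strict barrier.
\end{lemma}

\begin{proof}
Increasing $s_0$ if necessary, we assume that $\tilde h>h$ in $(s_0,+\infty)$. Let $U$ be the large time limit in $\Omega_h$. We work in the $(x_1,r)$-plane, with $e(\beta)=(\cos\beta,\sin\beta)$ and $Q=(s_0,h(s_0))$. Let $P\mapsto P^*$ be the reflection across the line $Q+\R e(\alpha)$, and let
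\[
A=\{x_1>s_0,\ h(x_1)<r<\tilde h(x_1)\}.
\]
A point $P\in\ol A\setminus\{Q\}$ can be written as $Q+le(\beta)$ with $l>0$ and $\alpha\le\beta\le\tilde\alpha$. Then $P^*=Q+le(\beta^*)$ with $\beta^*=2\alpha-\beta\in[0,\alpha]$. So $P^*$ is away from the axis, and it lies in $\Omega_h$ if $\beta>\alpha$. Define
\[
V=U\ \text{ in }\ol{\Omega_h},\qquad V(P)=U(P^*)\ \text{ for }P\in\ol A .
\]
This function is continuous, is locally in $H^1$ up to the boundary, and has the required limits as $x_1\to\pm\infty$. It is of class $C^2$ in $\ol A\setminus\{Q\}$, and its normal derivative vanishes on the old wall $\{x_1>s_0,\ r=h(x_1)\}$.

\medskip
\emph{Step 1: the inequality in $A$.} The line of reflection meets the axis at a point $se_1$. In polar coordinates $(\varrho,\vartheta)$ about this point, $V(\varrho,\vartheta)=U(\varrho,2\alpha-\vartheta)$ in $A$, where $\alpha<\vartheta<\tilde\alpha$. The Laplacian of $\R^N$ acts on axisymmetric functions as
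\[
\partial_{\varrho\varrho}+\frac{N-1}{\varrho}\,\partial_\varrho+\frac1{\varrho^2}\big(\partial_{\vartheta\vartheta}+(N-2)\cot\vartheta\;\partial_\vartheta\big).
\]
By convexity, $h(x_1)\ge(x_1-s)\tan\alpha$ and $h'\le\tan\alpha$, so $U_\vartheta\ge0$ by \eqref{angle}. Both $\vartheta$ and $2\alpha-\vartheta$ belong to $(0,\pi/2)$. Hence, in $A$,
\[
\Delta V+f(V)=-\frac{N-2}{\varrho^2}\big(\cot\vartheta+\cot(2\alpha-\vartheta)\big)\,U_\vartheta(\varrho,2\alpha-\vartheta)\le0 .
\]

\emph{Step 2: the inequality on the new wall.} By convexity again,
\[
h(s_0)-h(x_1)+(x_1-s_0)h'(x_1)\ge0\quad\text{a.e.}
\]
This is \eqref{kcond} with $(p,q,b)=(h(s_0),-s_0,1)$, which corresponds to the rotation about $Q$. Let $P=Q+le(\beta)$, $l>0$, be a point of the graph of $\tilde h$ with $x_1>s_0$, at which the slope $\tan\omega$ exists. Then $\alpha<\beta\le\omega\le\tilde\alpha$, because $\tilde h$ is convex. Lemma~\ref{killing} and Proposition~\ref{P} give
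\[
e(\beta^*+\pi/2)\cdot\nabla U(P^*)<0,\qquad e(\beta^*)\cdot\nabla U(P^*)\le0 .
\]
The outward normal at $P$ is $\nu=\cos(\omega-\beta)\,e(\beta+\pi/2)-\sin(\omega-\beta)\,e(\beta)$. The reflection sends $e(\beta)$ to $e(\beta^*)$, and $e(\beta+\pi/2)$ to $-e(\beta^*+\pi/2)$. Therefore
\[
\nu\cdot\nabla V(P)=-\cos(\omega-\beta)\,e(\beta^*+\pi/2)\cdot\nabla U(P^*)-\sin(\omega-\beta)\,e(\beta^*)\cdot\nabla U(P^*)>0 .
\]

\emph{Step 3: conclusion.} Let $\Sigma=\{x\in\R^N:x_1=s_0,\ |x'|=h(s_0)\}$, and let $\varphi\ge0$ be a test function vanishing near $\Sigma$. We use the equation of $U$ in $\Omega_h$ and integrate by parts in the solid generated by $A$. Steps 1 and 2 give
\[
\int_{\Omega_{\tilde h}}\big(\nabla V\cdot\nabla\varphi-f(V)\varphi\big)\ge\int_{\partial\Omega_{\tilde h}\cap\{x_1>s_0\}}\varphi\;\nu\cdot\nabla V\ \ge0,
\]
and the boundary integral is positive for some $\varphi$. The set $\Sigma$ has codimension two, hence zero $H^1$-capacity. So every nonnegative test function is an $H^1$-limit of such functions $\varphi$, and $V$ is a strict barrier.
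\end{proof}

\subsection{Strict barriers and perturbations of the domain}

\begin{lemma}\label{robust}
If a profile $h$ has a strict barrier and $h_n$ are profiles converging to $h$, then $h_n$ blocks for all large $n$.
\end{lemma}

\begin{proof}
The barrier $V$ is positive in $\ol{\Omega_h}$ by the strong maximum principle. We extend it to a positive continuous function in $\R^N$. Choose $M>0$ such that, in $\ol{\Omega_h}$, $V\ge1-\delta$ for $x_1\le-M$ and $V\le\delta$ for $x_1\ge M$.

Suppose that the solutions $u_n$ in $\Omega_{h_n}$ propagate completely along a subsequence. The maximum of $u_n(t,\cdot)-V$ over the compact set $\ol{\Omega_{h_n}}\cap\{|x_1|\le M\}$ is negative for very negative $t$ and positive for large $t$. It thus vanishes at some time $t_n$. By (F3), a subsequence of $u_n(t_n+\cdot,\cdot)$ converges to an entire solution $v$ in $\Omega_h$. It satisfies $v\le V$ for $t\le0$ and $|x_1|\le M$, and $v(0,x_*)=V(x_*)$ at some $x_*\in\ol{\Omega_h}$.

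By Proposition~\ref{P}, $v(t,x)\le v(0,Me_1)\le\delta$ for $t\le0$ and $x_1\ge M$. Lemma~\ref{comp}(i) then gives $v\le V$ in $(-\infty,0]\times\ol{\Omega_h}$. By the strong maximum principle, $v\equiv V$ for $t\le0$. So $V$ is a solution, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}}

For each $\alpha$, Theorem~\ref{T1} provides the threshold $\rho(\alpha)$, and $\rho(\alpha)<R_0\sin\alpha$ by Lemma~\ref{slide}. For $x_1\ge\xi(\tan\alpha)$, one has
\[
h_{R,\alpha}(x_1)=x_1\tan\alpha+R-\int_0^{\tan\alpha}\xi .
\]
Hence a right translate of $h_{R,\alpha}$ is a funnel with parameters $(R,\alpha)$ as soon as $R\ge\int_0^{\tan\alpha}\xi$. For $R=R_1\sin\alpha$, this condition holds when $\alpha$ is small, since $\xi(0^+)=0$, and it always holds if $\xi\equiv0$. For these $\alpha$, Theorem~\ref{T3} gives $\rho(\alpha)\ge R_1\sin\alpha$.

Assume that $R=\rho(\alpha)>0$, and let $\alpha<\tilde\alpha<\pi/2$ with $\tilde\alpha\le2\alpha$. Lemma~\ref{bend}, with $s_0=\xi(\tan\alpha)$, gives a strict barrier for $h_{R,\tilde\alpha}$. By Lemma~\ref{robust}, $h_{R+\eps,\tilde\alpha}$ blocks for small $\eps>0$, so $\rho(\tilde\alpha)>\rho(\alpha)$. By iteration from small angles, $\rho$ is positive and strictly increasing in $(0,\pi/2)$.

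Finally, let $\alpha_n\to\alpha\in(0,\pi/2)$. Lemma~\ref{closed}(ii) gives $\limsup\rho(\alpha_n)\le\rho(\alpha)$. If $0<R<\rho(\alpha)$, then $h_{R,\alpha}$ has a strict barrier by Lemma~\ref{shift}, so $h_{R,\alpha_n}$ blocks for large $n$ by Lemma~\ref{robust}. Hence $\liminf\rho(\alpha_n)\ge\rho(\alpha)$, and $\rho$ is continuous. Properties (C1) and (C2) hold with $\alpha_R=\sup\{\alpha:\rho(\alpha)<R\}$ and $\rho_\alpha=\rho(\alpha)$. \qed

\section{The parameters $(R,\alpha)$ do not determine the outcome: proof of Theorem~\ref{T5}}\label{s7}

Condition \eqref{funnel} allows one to change the angle by $1/n$ through a bend located at a distance of order $n$. We show that such a bend has an exponentially small effect near the junction, and so cannot compensate for a change of order $1/n$ in the radius.

\medskip
\emph{Step 1: two funnels with the same parameters.} Put $b=R_1\sin(\pi/4)/4$, and choose $\underline k\in(0,1)$ so small that $2b\ge R_0\sin(\arctan\underline k)$. Let $g$ be a $C^\infty$ convex function with $g=0$ in $(-\infty,0]$ and $g(x_1)=x_1-b$ for $x_1\ge2b$. For $R\in[2b,4b]$ and $k\in[\underline k,1]$, a right translate of $R+kg$ is a funnel with parameters $(R,\arctan k)$, since $R-kb\ge0$. By Theorem~\ref{T3}, the profile $4b+g$ blocks and the profile $2b+\underline kg$ does not.

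Divide the segment joining $(2b,\underline k)$ to $(4b,1)$ into $n$ equal steps $(d_n,\eps_n)=(2b/n,(1-\underline k)/n)$. There are two consecutive points $(P_n,k_n)$ and $(P_n+d_n,k_n+\eps_n)$ such that
\[
h_n=P_n+k_ng\ \text{ does not block},\qquad h_n^\sharp=P_n+d_n+(k_n+\eps_n)g\ \text{ blocks}.
\]
Set $\ell_n=bn$ and
\[
h_n^\flat=h_n+d_n+\eps_n\,g(\cdot-\ell_n).
\]
For large $x_1$, the difference $h_n^\flat(x_1)-(k_n+\eps_n)x_1$ is the constant $P_n+d_n-(k_n+\eps_n)b-\eps_n\ell_n$, which is nonnegative. Hence $h_n^\sharp$ and $h_n^\flat$ are translates of $C^\infty$ funnels with the same parameters. We claim that $h_n^\flat$ does not block when $n$ is large.

\medskip
\emph{Step 2: an exponentially accurate comparison.} Suppose that $h_n^\flat$ blocks along a subsequence, and let $U_n$ be the corresponding large time limits. We may assume that $h_n$ and $h_n^\flat$ converge to a profile $R+kg$, and that $U_n\to U$ as in Lemma~\ref{closed}(ii). By \eqref{left} and monotonicity, there is $M>1$ such that, for large $n$, $U_n\ge1-\delta$ for $x_1\le-M$ and $U_n\le\delta$ for $x_1\ge M$. Below, $C$ denotes positive constants independent of $n$.

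Let $V_n(x_1,r)=U_n(x_1,r+d_n)$, and let $\mu_n$ be the associated quantity \eqref{defect}. Since $h_n^\flat-d_n=h_n$ in $(-\infty,\ell_n]$, Lemma~\ref{shift} shows that $V_n$ is a supersolution in $D_n=\Omega_{h_n}\cap\{x_1<\ell_n\}$, up to the wall. The solution $u_n$ in $\Omega_{h_n}$ propagates completely. So, after a shift in time, the maximum of $u_n(0,\cdot)-V_n$ over $\ol{\Omega_{h_n}}\cap\{|x_1|\le M\}$ is zero, and it is attained at a point $y_n$.

For $t\le0$, one has $u_n\le V_n$ if $|x_1|\le M$, and $u_n\le u_n(0,Me_1)\le\delta$ if $x_1\ge M$. By \eqref{delta}, $z_n=(u_n-V_n)^+$ satisfies $\partial_tz_n-\Delta z_n\le-az_n$ in $(-\infty,0)\times D_n$. Choose $\lambda>0$ with $\lambda^2+N\lambda\le a$, and put
\[
Z_n(x)=\exp\Big(\lambda\big(\sqrt{1+|x|^2}-\ell_n\big)\Big).
\]
Then $\Delta Z_n\le aZ_n$, and $Z_n>1$ on $\{x_1=\ell_n\}$. Moreover $\nu\cdot\nabla Z_n\ge0$ on the wall, because $h_n-x_1h_n'\ge P_n-k_nb>0$. Applying (F1) to $(z_n-Z_n)^+$, extended by zero, as in Lemma~\ref{comp}(i), we get $z_n\le Z_n$. Thus
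\begin{equation}\label{expo}
w_n:=V_n-u_n\ge-\eta_n\quad\text{for }t\le0,\ |x_1|\le M+2,\qquad\text{where }\eta_n=Ce^{-\lambda bn}.
\end{equation}

\emph{Step 3: proof of the claim.} In the region \eqref{expo}, one has $|w_n|\le w_n+2\eta_n$ and
\begin{equation}\label{wn}
\partial_tw_n-\Delta w_n=f(V_n)-f(u_n)+\mu_n\ge-\Lambda|w_n| .
\end{equation}
Therefore $e^{\Lambda t}(w_n+2\eta_n)$ is a positive supersolution of the heat equation there, with Neumann condition on the wall. Its value at $(0,y_n)$ is $2\eta_n$. Let $B$ be the ball of center $0$ and radius $\min(b,1)$. The weak Harnack inequality, applied along a chain of boundedly many cylinders, gives
\[
\int_{-2}^{-1}\int_B|w_n|\le C\eta_n .
\]
Fix an axisymmetric function $0\le\varphi\in C_c^\infty(B)$ with $\varphi(0)>0$. We test the equality in \eqref{wn} with the product of $\varphi$ and a fixed cut-off function supported in $(-2,-1)$, and we move all derivatives onto the test function. This yields $\mu_n(\varphi)\le C\eta_n$.

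On the other hand, $U_n\to U$ in $C^2$ near $\ol B$. By \eqref{Ur}, $|\partial_rU_n|\ge r/C$ near $\ol B$ for large $n$. Formula \eqref{defect} then gives $\mu_n(\varphi)\ge d_n/C$, in every dimension. Hence $2b/n\le Ce^{-\lambda bn}$, which is false for large $n$. This proves the claim, and the first assertion of the theorem.

\medskip
\emph{Step 4: construction of the family.} Let $h^\sharp$ and $h^\flat$ be $C^\infty$ funnels with the same parameters $(R_*,\alpha_*)$, such that $h^\sharp$ blocks and $h^\flat$ does not. Funnels with given parameters form a convex set, and the map
\[
(T_{R,\alpha}h)(x_1)=\frac{R}{R_*}\,h\Big(\frac{R_*\tan\alpha}{R\tan\alpha_*}\,x_1\Big)
\]
sends funnels with parameters $(R_*,\alpha_*)$ to funnels with parameters $(R,\alpha)$. By Lemma~\ref{closed}(ii), there is a closed square $\mathcal Q\subset(0,+\infty)\times(0,\pi/2)$ centered at $(R_*,\alpha_*)$ such that $T_{R,\alpha}h^\flat$ does not block for $(R,\alpha)\in\mathcal Q$. Let $\tau(R,\alpha)\in[0,1]$ be continuous, equal to $1$ at $(R_*,\alpha_*)$ and to $0$ outside the interior of $\mathcal Q$. The family
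\[
h_{R,\alpha}=T_{R,\alpha}\big(\tau(R,\alpha)\,h^\sharp+(1-\tau(R,\alpha))\,h^\flat\big)
\]
is continuous in every $C^k_{loc}(\R)$. It blocks at $(R_*,\alpha_*)$, whereas the propagation is complete at all points of $\partial\mathcal Q$. These include a point $(R_*,\alpha)$ with $\alpha>\alpha_*$, which contradicts (C1), and a point $(R,\alpha_*)$ with $R<R_*$, which contradicts (C2). \qed

\end{document}
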